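# Dynamic Treatment Effects without Exogenous Donors: Identification under Arbitrary Feedback on a Latent State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study panels in which every treatment of every unit is chosen by an unknown rule that sees a latent state, and in which treatments move that state. The synthetic blips method of Agarwal, Han, Saha, Syrgkanis and Yoon handles such feedback if effects are additive and if there are donor units whose first treatment is assigned exogenously. We prove that neither requirement is needed in conditionally Gaussian state-space models. Suppose that a baseline record shifts the initial state in every direction and that the state is observable from later outcomes. Then the counterfactual outcome distribution is identified along observed histories under *every* policy based on the current state and on past treatments and outcomes. The state may have any finite dimension although the outcome is scalar. The policy may be deterministic, treatments may interact, and units may select on their gains. Counterexamples show that the conditions on the baseline, the policy and observability cannot be dropped. We construct confidence sets that shrink uniformly over policies. For non-Gaussian systems with action-independent noise, we give a second identification theorem and a closed-form estimator with parametric rates.

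## 1 Introduction

A physician adjusts a therapy as she watches the patient, and a lender extends credit as it learns about the firm. In both cases the decision maker responds to a state that the analyst does not see, and each decision changes that state. The analyst wants to know what another sequence of decisions would have achieved. Adjusting for the observed history does not remove the confounding. Adjusting for fixed latent factors does not remove it either, because the state receives a new shock in every period.

Agarwal, Han, Saha, Syrgkanis and Yoon (2026), henceforth AHSSY, bring synthetic control methods to this problem. Their leading example is a linear system whose latent state drives the next treatment. They identify unit-specific counterfactual means by a backward recursion over donor groups. A donor, however, may be treated adaptively only after its first treatment, and the decision to leave it untreated until then must be exogenous. When the feedback rule operates from the start, such donors generally do not exist. Their analysis leaves open whether anything is identified in that case.

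This paper gives a positive answer. Our main result, Theorem 1, concerns linear systems with Gaussian shocks whose coefficients may depend on all past treatments and outcomes. It shows that the counterfactual distribution is identified whatever the feedback rule may be. We impose no overlap, smoothness, monotonicity or rank condition on the rule, and there is no exceptional set of rules.

The proof rests on a rigidity property. Two systems that generate the same data can disagree about the latent state only in directions that the policy ignores. It follows that the first decision can be replaced by a fixed action in both systems without destroying their agreement. A Kalman update then reduces the horizon by one period, and the argument repeats.

Theorem 1 uses normality. Theorem 2 removes it in the example of AHSSY, for a class of policies that contains every deterministic rule. There, each function of the treatment path is either predictable from baseline data or exogenous. This leads to a closed-form estimator that needs no condition on instrument strength.

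The rest of this section reviews earlier work and fixes notation. Section 2 gives the model, Section 3 the identification results, and Section 4 the estimators. Section 5 concludes. All proofs are in the Appendix.

### 1.1 Related Work

**Causal panel methods.** Table 1 compares our results with those of AHSSY. The assumptions are not nested, since their theorems do not require a state-space form for the noise. Zhang (2026) allows staggered adoption to depend on fixed latent factors and lagged outcomes, and excludes time-varying unobserved confounders. Ishimaru (2026) allows selection on a hidden Markov state at a single treatment date. Heckman and Navarro (2007) and Han (2021) treat sequences of endogenous choices using exogenous regressors or instruments.

| | Policy | Treatment effects | Shocks | Source of identification |
|---|---|---|---|---|
| AHSSY | Donors adaptive only after an exogenous first treatment | Additive across periods or windows; no selection on transitory gains | Unrestricted law | Exogenous donors |
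| Theorem 1 | Any rule using the current state and observed history | Interactions and selection on gains allowed | Conditionally Gaussian | Baseline record and later outcomes |
| Theorem 2 | Any rule using discrete readings of the state | Interactions allowed; no selection on transitory gains | Unknown analytic law | Baseline record and untreated periods |

*Table 1: Requirements of the identification results.*

**Hidden states and proxies.** Longitudinal proximal methods (Ying et al., 2023; Bennett and Kallus, 2024) are nonparametric, but they need suitable proxies at each decision and overlap given the hidden state. Hu and Shum (2012) identify Markov models with a scalar hidden state under injectivity conditions that involve the policy. Hochsprung, Runge and Gerhardus (2025) obtain generic identification in linear autoregressions whose hidden components are not affected by observed ones. Ackerberg et al. (2023) show that standard dynamic panel moments can have spurious solutions when an input responds linearly to a latent state. We know of no earlier result that covers all feedback rules when the state has more dimensions than the outcome.

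**Ideas that we use.** Correcting for selection through normality goes back to Heckman (1979). One-stage results with unknown selection include Miao, Ding and Geng (2016) and Kontonis, Tzamos and Zampetakis (2019). Our baseline record plays the role of the instrument in D'Haultfœuille (2010), with selection on a latent variable. Section 3.2 uses lagged outcomes as instruments (Holtz-Eakin, Newey and Rosen, 1988) and a nonlinear first stage (Gao and Wang, 2023). The least squares solution of under-identified moment conditions is studied by Rothenhäusler et al. (2021) and Jakobsen and Peters (2022). It is not causal in general, and we prove that it is causal here.

### 1.2 Setting and Notation

**Notation.** We write $\bar d^t=(d_1,\dots,d_t)$, and $|\cdot|$ for the Euclidean norm. The letter $C$ denotes a finite constant that may change between occurrences.

**Setup.** For each unit we observe a baseline vector $X$, actions $D_t\in\{0,\dots,A-1\}$ and outcomes $Y_t\in\mathbb R$, for $t=1,\dots,T$. Action $0$ is control. Typically $X$ consists of outcomes recorded before period 1. The action sequence lies in a known feasible set $\mathcal D$, which may contain all $A^T$ sequences. Let $\mathcal O_t=(\bar D^t,\bar Y^{t-1})$.

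A unit may also have a time-invariant latent factor $v$. As in AHSSY, identification statements are conditional on it, so the dynamics and the policy may depend on $v$. We suppress $v$ until Section 4.2, where it is estimated.

**Goal.** Let $q_t(\bar y^t\,\|\,\bar d^t,x)$ be the density of the potential outcomes $(Y_1^{(\bar d)},\dots,Y_t^{(\bar d)})$ given $X=x$. We aim to identify $q_t$. This determines the target of AHSSY, $\mathbb E[Y_t^{(\bar d)}]$.

## 2 Latent State Model for Dynamic Treatments

The unit has an unobserved state $z_t\in\mathbb R^m$, where $m$ need not be known.

**Assumption 1 (Conditionally Gaussian dynamics).** *For $t=1,\dots,T$,*
$$
z_t=B_tz_{t-1}+c_t+\Sigma_t^{1/2}\eta_t,\qquad Y_t=\theta_t^\top z_t+\tau_t+\sigma_te_t. \tag{1}
$$
*The shocks $\eta_t,e_t$ are standard normal, and are independent of each other and of $(X,z_0)$. The coefficients $B_t,c_t,\Sigma_t,\theta_t,\tau_t,\sigma_t$ are unknown bounded measurable functions of $\mathcal O_t$. The matrix $B_t$ has a bounded inverse, $\Sigma_t\succ0$ and $\sigma_t>0$.*

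Potential outcomes are obtained by running (1) with the actions fixed at $\bar d$.

**Assumption 2 (State feedback).** *The action $D_t$ is drawn, using independent randomization, with probabilities*
$$
h_t(d\mid z_{t-1},\bar D^{t-1},\bar Y^{t-1}).
$$
*Here $h_t$ is an arbitrary measurable rule that keeps the sequence in $\mathcal D$.*

Thus $X$ and earlier states affect the decision only through the current state and the observed history.

**Assumption 3 (Informative baseline).** *$X$ has a density, and $z_0\mid X=x\sim N(a(x),V)$, where $V\succ0$ and $a$ is an affine map onto $\mathbb R^m$.*

If $(X,z_0)$ is a nondegenerate Gaussian vector, this says that $\operatorname{Cov}(z_0,X)$ has rank $m$. The record may be very noisy, and it is needed only once.

**Assumption 4 (Observability through period $t$).** *For each $i\le t$ and $\lambda\in\mathbb R^m$ there are bounded measurable functions $s_j=s_j(\mathcal O_j)$ such that, along every feasible history,*
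$$
\sum_{j=i}^T s_j\,(B_j\cdots B_i)^\top\theta_j=\lambda. \tag{2}
$$

In words, each direction of $z_{i-1}$ appears in later outcomes. The condition involves the coefficients and $\mathcal D$, and not the policy.

**Example 1 (The dynamic triangular system).** In Example 1 of AHSSY, actions enter only through $c_t$ and $\tau_t$, and $D_t$ is a deterministic function of $(D_{t-1},z_{t-1})$. Suppose the system runs under control before period 1, and let $X$ collect the outcomes from that time. Condition (2) says that the vectors $(B_j\cdots B_i)^\top\theta_j$, $j\ge i$, span $\mathbb R^m$. For an observable time-invariant system with $B$ invertible, it holds through period $T-m+1$, even though adaptive decisions continue until $T$.

**Example 2 (Treatments that change the dynamics).** Let all coefficients be arbitrary functions of $\bar D^t$. Treatments then interact, and their effects depend on the state that the policy sees. Suppose the programme ends at period $t$, so that later actions are zero, and outcomes are followed until $T$. If the vectors $(B_j\cdots B_t)^\top\theta_j$, $j\ge t$, span $\mathbb R^m$ along each feasible sequence, then Assumption 4 holds through $t$: take $s_j=0$ for $j<t$. If $m=1$ and $\theta_j$ never vanishes, no follow-up is needed.

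### 2.1 Limitations of Existing Approaches

AHSSY require the untreated noise of a donor to have mean zero given its history $(0,\dots,0,d)$. In Example 1 that history reveals information about past state shocks, and those shocks persist. The requirement therefore generally fails, for never-treated units as well. In Example 2 their additivity and blip exogeneity conditions also fail. Weighting methods are unavailable because a deterministic policy has no overlap given the state. Finally, when $m>1$ a single outcome is not a complete proxy for the state, and a block of outcomes is affected by the decisions taken within the block.

## 3 Identification: Fully Adaptive Policies

### 3.1 Gaussian Systems

We first describe the argument for one period and a scalar state. Let $z_0\mid X=x\sim N(x,V)$ and $Y=\tau_D+\theta_Dz_0+\text{noise}$. With $H_d(x)=\mathbb P(D=d\mid X=x)$, Tweedie's formula gives
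$$
\mathbb E[Y\mid X=x,D=d]=\tau_d+\theta_d\{x+V\,\partial_x\log H_d(x)\}.
$$
Selection could be corrected if $V$ were known. But $V$ need not be identified, so a rival system might explain the data with variance $V+\Gamma$.

*Step 1.* The rival's coefficients yield a statistic whose mean, given the rival's state, is $e^{\lambda z_0}$. Computing its mean under both systems shows that $h(d\mid z+\Gamma\lambda)=h(d\mid z)G_d(z)$ for an entire function $G_d$.

*Step 2.* The same holds for $-\lambda$, so $G_d$ has no complex zeros. It is therefore the exponential of a polynomial. Since the action probabilities sum to one, this forces $h(d\mid z+\Gamma\lambda)=h(d\mid z)$.

*Step 3.* Hence either $\Gamma=0$ or the policy ignores the state. In both cases the two systems make the same correction.

The general result is the following.

**Theorem 1.** *Consider two systems, possibly with different state dimensions and policies, that satisfy Assumptions 1–3 and Assumption 4 through period $t$. If they generate the same law of $(X,\bar D^T,\bar Y^T)$, then with probability one their counterfactual densities satisfy*
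$$
q_t(\bar Y^t\,\|\,\bar D^t,x)=\tilde q_t(\bar Y^t\,\|\,\bar D^t,x)\qquad\text{for all }x.
$$
*In particular, suppose the coefficients depend on the history only through the treatments. Then the joint law of $(X,Y_1^{(\bar d)},\dots,Y_t^{(\bar d)})$ is identified for every $\bar d^t$ with $\mathbb P(\bar D^t=\bar d^t)>0$.*

**Interpretation of the result.** A sequence need only be taken by some units, however they were selected. The theorem then gives its outcome distribution for the whole population and for each value of $X$. This includes values of the state at which the policy would never choose the sequence. The theorem does not claim that the individual coefficients in (1) are identified.

**Corollary 1.** *In the setting of the last part of Theorem 1:*

*(i) The outcome distribution through period $t$ is identified under any regime that assigns actions as functions of $X$ and past outcomes and uses only sequences of positive probability.*

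*(ii) Suppose $\mathbb E[Y_t^{(\bar d)}]=b+\sum_{j\le t}\gamma_j(d_j)$ with $\gamma_j(0)=0$, and every history $(0,\dots,0,d)$ of length at most $t$ has positive probability. Then all $A^t$ counterfactual means are identified.*

Part (ii) uses the same $O(At)$ groups as AHSSY, but membership in them may be endogenous.

### 3.2 Non-Gaussian Systems

We return to Example 1 and drop normality. Let $\xi_t$ be the state net of its mean under control and of the effects of past actions.

**Assumption 5 (Non-Gaussian triangular system).**

*(i) $Y_t^{(\bar d)}=\mu_t(\bar d^t)+\varepsilon_t$, where $\varepsilon_t=\theta_t^\top\xi_t+e_t$ and $\xi_t=B_t\xi_{t-1}+\eta_t$. The coefficients are nonrandom and $B_t$ is invertible. The pair $(X,\xi_0)$ and the shocks are mutually independent. The variables $\xi_0,\eta_t,e_t$ have mean zero and finite variance.*

*(ii) Each $\eta_t$ has a nowhere vanishing characteristic function and a smooth density $f_t$ with $\|\partial^\alpha f_t\|_{L^1}\le C^{|\alpha|+1}\alpha!$ for all multi-indices $\alpha$.*

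*(iii) $\xi_0$ has a positive density, and $X$ is complete for it: if $f(\xi_0)$ is integrable and $\mathbb E[f(\xi_0)\mid X]=0$, then $f(\xi_0)=0$ almost surely.*

*(iv) No unit is treated in periods $1,\dots,T_0$, and every $\ell_t=(B_t\cdots B_1)^\top\theta_t$ lies in the span of $\ell_1,\dots,\ell_{T_0}$.*

*(v) $\bar D^T=\pi(\bar S,U)$, where $\bar S=(S_0,\dots,S_{T-1})$, each reading $S_j=r_j(\xi_j)$ takes countably many values, and $U$ is an independent random seed. The maps $r_j$ and $\pi$ are unknown.*

Part (ii) holds for Gaussian shocks and for shocks with independent logistic or Student coordinates. Part (iii) holds under the Gaussian rank condition above. Part (v) covers every deterministic rule of Example 1: let $S_j$ list the action that the rule would take after each possible treatment history. It also covers random mixtures of finitely many such rules and stratified randomization.

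Let $\varepsilon^{\rm pre}=(\varepsilon_1,\dots,\varepsilon_{T_0})$ be the vector of demeaned pre-treatment outcomes. Call a function $g$ of $\bar d^t$ *balanced* if, for some $\kappa$,
$$
\mathbb E[Y_t-g(\bar D^t)-\kappa^\top\varepsilon^{\rm pre}\mid X]=0. \tag{3}
$$

**Theorem 2.** *Under Assumption 5, for every $t\le T$ the function $\mu_t$ is balanced, and every balanced $g$ satisfies*
$$
\mathbb E\{Y_t-g(\bar D^t)\}^2=\mathbb E\varepsilon_t^2+\mathbb E\{g(\bar D^t)-\mu_t(\bar D^t)\}^2.
$$
*Hence $\mu_t$ is identified on the support of $\bar D^t$ as the balanced function with least squared error.*

Equation (3) can have many solutions. The proof shows that any function of the treatments that it leaves undetermined is uncorrelated with the noise, so least squares resolves the ambiguity correctly.

### 3.3 Discussion: Necessity of the Assumptions

**Proposition 1.** *The conclusion of Theorem 1 fails, even for counterfactual means, after any one of the following changes:*

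*(a) the map $a$ need not be onto;*

*(b) the policy may also depend on $X$;*

*(c) the policy may also depend on $z_{t-2}$;*

*(d) Assumption 4 is omitted.*

Some restriction on the dynamics is also unavoidable. Any observed law can be reproduced without confounding if the law of $Y_t$ given $(X,\mathcal O_t)$ is left unrestricted. We do not know whether independent non-Gaussian shocks suffice for the full conclusion of Theorem 1.

## 4 Estimation: Uniform Consistency and a Closed-Form Algorithm

We observe $N$ independent, identically distributed units, with $T$ fixed. For a real vector $u$, let $\Phi(u)$ be the function $w\mapsto e^{iw^\top u}$ in $L^2(N(0,I))$, viewed as a real Hilbert space. Then
$$
\langle\Phi(u),\Phi(u')\rangle=e^{-|u-u'|^2/2}.
$$
So $\Phi$ has norm one and is 1-Lipschitz. By uniqueness of Fourier transforms, $\int\Phi\,d\mu=0$ implies $\mu=0$ for every finite signed measure $\mu$.

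### 4.1 Consistency Uniformly over Policies

Suppose $X$ is Gaussian and the coefficients depend only on treatments. Let $\vartheta$ collect the coefficients, $a$, $V$ and the parameters of $X$. It ranges over a compact set $\Theta$ whose members satisfy Assumptions 1 and 3 and Assumption 4 through $t$.

Let $\mathcal H_L$ contain all policies in Assumption 2 that are $L$-Lipschitz in past outcomes. Their dependence on the latent state is unrestricted. With $O_n=(X_n,\bar D_n^T,\bar Y_n^T)$, define
$$
\mathcal C_N=\Big\{(\vartheta,h)\in\Theta\times\mathcal H_L:\ \Big\|\frac1N\sum_n\Phi(O_n)-\mathbb E_{\vartheta,h}\Phi(O)\Big\|\le(N\alpha_N)^{-1/2}\Big\}.
$$
Fix $\bar d^t$, and let $J(\vartheta)$ list the means and covariances of $(X,Y_1^{(\bar d)},\dots,Y_t^{(\bar d)})$.

**Theorem 3.** *Fix $\pi_0>0$ and let $N\alpha_N\to\infty$. There are constants $\delta_N\to0$ with the following property. For every true $(\vartheta,h)\in\Theta\times\mathcal H_L$ with $\mathbb P(\bar D^t=\bar d^t)\ge\pi_0$, with probability at least $1-\alpha_N$, the set $\mathcal C_N$ contains $(\vartheta,h)$ and*
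$$
\sup_{(\tilde\vartheta,\tilde h)\in\mathcal C_N}|J(\tilde\vartheta)-J(\vartheta)|\le\delta_N.
$$

If also $\alpha_N\to0$, any element of $\mathcal C_N$ gives a uniformly consistent estimator. Identification therefore does not break down along sequences of increasingly irregular rules. The proof uses compactness and gives no rate for $\delta_N$.

### 4.2 The Algorithm for Triangular Systems

We now restore the latent factor $v\in\mathbb R^k$, with $k$ fixed and known, and fix $t>T_0$. Let $\phi(\bar d^t)$ be a known feature vector. In the additive model it contains a constant and an indicator for each period and non-control action. Put $R=(v\otimes\phi(\bar D^t),\varepsilon^{\rm pre})$ and $Q=\mathbb E[RR^\top]$.

**Assumption 6 (Latent factors and covariates).**

*(i) Assumption 5 holds given $v$, and $B_j,\theta_j$ do not depend on $v$. The factor and the $\varepsilon_j$ have finite fourth moments, $\mathbb E[vv^\top]=I$, and $Q\succ0$.*

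*(ii) The pre-treatment means are linear in $v$, and $\mu_t(v,\bar d^t)=\beta_1^\top\{v\otimes\phi(\bar d^t)\}$.*

*(iii) We observe $W_n=\rho v_n+\text{noise}\in\mathbb R^p$. The $k$th singular value of $\rho$ is at least $c\sqrt p$ for a fixed $c>0$. The noise entries are drawn independently from a fixed mean-zero sub-Gaussian law, independently of everything else.*

The condition $Q\succ0$ only excludes collinear regressors. Set $\nu=N^{-1/2}+p^{-1/2}$.

**Step 1: Estimate the factors.** Let $\hat v_n$ be $\sqrt N$ times the $n$th row of the matrix of the $k$ leading left singular vectors of $(W_1,\dots,W_N)^\top$.

**Step 2: Form the regressors.** Regress the pre-treatment outcomes on $\hat v_n$ and call the residuals $\hat\varepsilon_n^{\rm pre}$. Let $\hat R$ have rows $\hat R_n=(\hat v_n\otimes\phi(\bar D_n^t),\hat\varepsilon_n^{\rm pre})$.

**Step 3: Combine balance and least squares.** Let $\hat\Phi_n=\Phi(\hat v_n,X_n)$, $\mathcal K_{nj}=\langle\hat\Phi_n,\hat\Phi_j\rangle/N$ and $\mathbf Y=(Y_{n,t})_n$. Compute
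$$
(\hat\beta_1,\hat\kappa)=\{\hat R^\top(\mathcal K+\nu I)\hat R\}^{-1}\hat R^\top(\mathcal K+\nu I)\mathbf Y.
$$

**Step 4: Estimate the counterfactual means.** Set $\hat\mu_n(\bar d^t)=\hat\beta_1^\top\{\hat v_n\otimes\phi(\bar d^t)\}$.

**Theorem 4.** *Let Assumption 6 hold, let $N,p\to\infty$, and put $\mathcal E_n=\max_{\bar d^t}|\hat\mu_n(\bar d^t)-\mu_t(v_n,\bar d^t)|$.*

*(i) For each policy and each unit, $\mathcal E_n=O_p(N^{-1/2}+p^{-1/2})$.*

*(ii) Fix readings $S_j=r_j(v,\xi_j)$ with finitely many values, and fix $q_0>0$. Uniformly over all policies $\pi(\bar S,U)$ with $Q\succeq q_0I$, we have $\mathcal E_n=O_p(N^{-1/4}+p^{-1/4})$.*

For comparison, the bound of AHSSY, obtained with exogenous donors, contains a term of order $p^{-1/4}$. Part (ii) includes policies for which $X$ is a weak or irrelevant instrument. Our constants depend on $T$, the dynamics and the readings, and in part (i) also on the policy. They may be large.

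## 5 Conclusion

Feedback from a latent state does not prevent identification of dynamic treatment effects in conditionally Gaussian systems. One informative baseline record and observability from later outcomes suffice under every state-feedback policy. Exogenous donors, overlap and additivity are not needed. In the triangular system with discrete readings, normality is not needed either, and a linear estimator attains parametric rates. Rates in the general model and its extension to non-Gaussian shocks remain open.

## Appendix: Proofs

### A Proof of Theorem 1 and Corollary 1

Call $f:\mathbb R^m\to\mathbb R$ *moderate* if it is measurable and $|f(z)|\le Ce^{C|z|}$. For $S\succeq0$, let $K_Sf(z)=\mathbb Ef(z+S^{1/2}\eta)$ with $\eta$ standard normal. Let $\chi_\lambda(z)=e^{\lambda^\top z}$. We use three standard facts about moderate $f$.

- **(F1)** $K_SK_{S'}=K_{S+S'}$, and $K_S(\chi_\lambda f)(z)=e^{\lambda^\top z+\lambda^\top S\lambda/2}K_Sf(z+S\lambda)$.
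- **(F2)** If $S\succ0$, then $K_Sf$ extends to an entire function on $\mathbb C^m$ bounded by $Ce^{C|z|^2}$. The bound follows from $|K_Sf(u+iw)|\le e^{w^\top S^{-1}w/2}K_S|f|(u)$.
- **(F3)** If $K_Sf=0$ almost everywhere, then $f=0$ almost everywhere. To see this, apply $K_I$ and use uniqueness of Laplace transforms.

We also use that a real analytic function vanishing on a set of positive measure vanishes identically.

A system defines a law $P_x$ of $(\bar D^T,\bar Y^T)$ for every $x$. These laws have the same null sets because $V\succ0$. By (F2), their probabilities are analytic in $x$. Since $X$ has a density, two systems with the same observed law have $P_x=\tilde P_x$ for all $x$. We call such systems *equivalent*. Write $P_x^d$ for the law obtained when the first action is fixed at $d$ and later actions follow the policy.

**Lemma 1 (An exponential proxy).** *Suppose Assumptions 1 and 2 hold, and Assumption 4 holds through period 1. For each $\lambda$ there is a function $\Psi_\lambda$ of $(\bar D^T,\bar Y^T)$ with $0<\Psi_\lambda\le C\exp(C\sum_j|Y_j|)$ such that, for every $z$ and every feasible $d$,*
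$$
\mathbb E[\Psi_\lambda\mid z_0=z,D_1=d]=e^{\lambda^\top z}.
$$

*Proof.* Take $s_j$ from (2) with $i=1$. Put $\lambda_0=\lambda$ and $\lambda_j=B_j^{-\top}\lambda_{j-1}-s_j\theta_j$. Then $\lambda_j$ is a bounded function of $\mathcal O_j$, and (2) gives $\lambda_T=0$. By (1),
$$
s_jY_j+\lambda_j^\top z_j=\lambda_{j-1}^\top z_{j-1}+\lambda_{j-1}^\top B_j^{-1}(c_j+\Sigma_j^{1/2}\eta_j)+s_j(\tau_j+\sigma_je_j).
$$
Given the full past and $D_j$, the exponential of this expression has mean $\exp(\lambda_{j-1}^\top z_{j-1}+k_j)$, where $k_j$ is a bounded function of $\mathcal O_j$. Take $\Psi_\lambda=\exp\sum_j(s_jY_j-k_j)$ and condition backward from $j=T$. ∎

**Lemma 2 (Rigidity of action probabilities).** *Let $h_d:\mathbb R^m\to[0,1]$ be finitely many measurable functions with $\sum_dh_d=1$, and let $\gamma\in\mathbb R^m$. Suppose that*
$$
h_d(z\pm\gamma)=h_d(z)G_d^\pm(z)\quad\text{almost everywhere},
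$$
*where each $G_d^\pm$ is entire, bounded by $Ce^{C|z|^2}$, and positive on $\mathbb R^m$. Then $h_d(z+\gamma)=h_d(z)$ almost everywhere.*

*Proof.* Discard any $h_d$ that vanishes almost everywhere. Shifting forward and back gives $G_d^+(z)G_d^-(z+\gamma)=1$ almost everywhere on $\{h_d>0\}$. This set has positive measure, so the identity holds on $\mathbb C^m$. Thus $G_d^+$ has no zeros.

By Hadamard's theorem, a zero-free entire function of one variable and of finite order is the exponential of a polynomial. So for each real $z$, the function $u\mapsto\log G_d^+(z+u\gamma)$ is a real polynomial on $\mathbb R$. Iterating the hypothesis, for almost every $z$ and all integers $n\ge0$,
$$
h_d(z+n\gamma)=h_d(z)e^{p_d(n)},\qquad p_d(n)=\sum_{j=0}^{n-1}\log G_d^+(z+j\gamma).
$$
Here $p_d$ is a polynomial with $p_d(0)=0$.

If $h_d(z)>0$, then $p_d(n)$ is bounded above. Hence either $p_d\equiv0$ or $p_d(n)\to-\infty$. Letting $n\to\infty$ in $\sum_dh_d(z)e^{p_d(n)}=1$ gives
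$$
\sum_{d:\,p_d\equiv0}h_d(z)=1.
$$
Therefore $p_d\equiv0$ whenever $h_d(z)>0$. Taking $n=1$ proves the claim. ∎

**Lemma 3 (Fixing the first action).** *Suppose two equivalent systems both satisfy Assumption 4 through period 1. If $P_x(D_1=d)>0$, then $P_x^d=\tilde P_x^d$ for all $x$.*

*Proof.* Let $\tilde\Psi_\lambda$ be the statistic of Lemma 1 for the second system. It is integrable under both systems because their coefficients are bounded.

**1. Common coordinates.** Equivalence gives
$$
\int\tilde\Psi_\lambda\,dP_x=\exp\{\lambda^\top\tilde a(x)+\lambda^\top\tilde V\lambda/2\}.
$$
The left side depends on $x$ only through $a(x)$, so $\tilde a$ is a function of $a$. By symmetry, $a$ is a function of $\tilde a$. Both maps are affine and onto. Hence the state dimensions agree, and the maps differ by an affine bijection.

Apply its inverse to $\tilde z_0$, adjusting $\tilde B_1,\tilde c_1,\tilde V$ and $\tilde h_1$. This preserves the assumptions and the laws $\tilde P_x$ and $\tilde P_x^d$. We may thus assume $\tilde a=a$.

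Write $h_d=h_1(d\mid\cdot)$, $\tilde h_d=\tilde h_1(d\mid\cdot)$ and $\Gamma=\tilde V-V$. Because $a$ is onto, equality of the laws of $D_1$ gives
$$
H_d:=K_Vh_d=K_{\tilde V}\tilde h_d\quad\text{on }\mathbb R^m.
$$

**2. The policy is constant along the range of $\Gamma$.** For each feasible $d$, let $F_{d,\lambda}(z)$ be the mean of $\tilde\Psi_\lambda$ under the *first* system, started at $z_0=z$ with first action $d$.

By Assumptions 1 and 2, the data then depend on $z_0$ only through $z_1$. Therefore
$$
F_{d,\lambda}(z)=K_{\Sigma_1}f(B_1z+c_1),
$$
where $f(z_1)$ is the mean of $\tilde\Psi_\lambda$ given $z_1$. Bounded coefficients give $|Y_j|\le C(1+|z_1|+\sum_{i\ge2}|\eta_i|+|e_j|)$, so $f$ is positive and moderate. By (F2), $F_{d,\lambda}$ is entire, bounded by $Ce^{C|z|^2}$, and positive on $\mathbb R^m$. This is true for any later policy.

The mean of $\tilde\Psi_\lambda\mathbf 1\{D_1=d\}$ is the same in both systems. By Lemma 1 and (F1),
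$$
K_V(h_dF_{d,\lambda})(z)=K_{\tilde V}(\tilde h_d\chi_\lambda)(z)=e^{\lambda^\top z+\lambda^\top\tilde V\lambda/2}H_d(z+\tilde V\lambda).
$$
By (F1) again, the right side is $K_V$ applied to $e^{\lambda^\top\Gamma\lambda/2}\chi_\lambda\,h_d(\cdot+\Gamma\lambda)$. Hence (F3) gives
$$
h_d(z+\Gamma\lambda)=h_d(z)\,e^{-\lambda^\top z-\lambda^\top\Gamma\lambda/2}F_{d,\lambda}(z)\quad\text{almost everywhere}.
$$
This holds for both $\lambda$ and $-\lambda$, so Lemma 2 applies. It shows that $h_d(\cdot+\gamma)=h_d$ almost everywhere for each $\gamma$ in $E=\operatorname{range}\Gamma$.

By Fubini's theorem, if $S\succeq0$ has range in $E$ and $g$ is bounded, then
$$
K_S(h_dg)=h_dK_Sg\quad\text{almost everywhere}. \tag{4}
$$

**3. Removing the selection factor.** Let $\Lambda$ be a positive multiple of the orthogonal projection onto $E$, large enough that $\Lambda+\Gamma\succeq0$. Fix an event in the observed data. Let $g(z)$ and $\tilde g(z)$ be its probabilities in the two systems, started at $z$ with first action $d$.

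Equivalence gives $K_V(h_dg)=K_{\tilde V}(\tilde h_d\tilde g)$. Apply $K_\Lambda$, use $\tilde V+\Lambda=V+(\Lambda+\Gamma)$, and cancel $K_V$ by (F3). This yields
$$
K_\Lambda(h_dg)=K_{\Lambda+\Gamma}(\tilde h_d\tilde g)\quad\text{almost everywhere}. \tag{5}
$$
For the sure event, (4) and (5) give $K_{\Lambda+\Gamma}\tilde h_d=h_d=K_{\Lambda+\Gamma}h_d$. So $\tilde h_d=h_d$ almost everywhere. For a general event they then give
$$
h_d\,(K_\Lambda g-K_{\Lambda+\Gamma}\tilde g)=0\quad\text{almost everywhere}.
$$
As in part 2, $g(z)=K_{\Sigma_1}f(B_1z+c_1)$ for some bounded $f$. Thus $K_\Lambda g(z)=K_{\Sigma_1+B_1\Lambda B_1^\top}f(B_1z+c_1)$ is analytic, and so is $K_{\Lambda+\Gamma}\tilde g$. Since $\{h_d>0\}$ has positive measure, these two functions agree everywhere.

Apply $K_V$ and cancel $K_\Lambda$ to get $K_Vg=K_{\tilde V}\tilde g$. Evaluated at $a(x)$, these are the probabilities of the event under $P_x^d$ and $\tilde P_x^d$. ∎

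**Proof of Theorem 1.** We use induction on $t$, over all horizons and all pairs of equivalent systems. Fix $d$ with $P_x(D_1=d)>0$. Lemma 3 gives $q_1(\cdot\,\|\,d,x)=\tilde q_1(\cdot\,\|\,d,x)$, which settles $t=1$.

For $t>1$, fix the first action at $d$ and condition on $Y_1=y$. Put $\Omega=B_1VB_1^\top+\Sigma_1$. The state $z_1$ is then Gaussian, with covariance and mean
$$
V_1=(\Omega^{-1}+\theta_1\theta_1^\top/\sigma_1^2)^{-1},\qquad V_1\{\Omega^{-1}(B_1a(x)+c_1)+\theta_1(y-\tau_1)/\sigma_1^2\}.
$$
The mean is affine and onto as a function of $x$. So periods $2,\dots,T$, with $(d,y)$ inserted in the coefficients and the policy, form a system satisfying Assumptions 1–3. It satisfies Assumption 4 through its first $t-1$ periods. Its counterfactual density $q^{d,y}_{t-1}$ obeys
$$
q_t(y,y_2,\dots,y_t\,\|\,d,d_2,\dots,d_t,x)=q_1(y\,\|\,d,x)\,q_{t-1}^{d,y}(y_2,\dots,y_t\,\|\,d_2,\dots,d_t,x).
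$$
The same holds for the second system.

Disintegrate $P_x^d=\tilde P_x^d$ with respect to $Y_1$ for $x$ in a countable dense set, and use continuity in $x$. This shows that the two continuation systems are equivalent for almost every $y$. By induction, their counterfactual densities agree, for all $x$, at almost every continuation history.

Hence $q_t$ and $\tilde q_t$ agree at $P_x^d$-almost every history. On $\{D_1=d\}$ we have $P_x\le P_x^d$, so they agree at almost every observed history.

If the coefficients depend only on treatments, then $q_t$ and $\tilde q_t$ are Gaussian densities in $\bar y^t$. The law of $\bar Y^t$ is absolutely continuous. So if $\mathbb P(\bar D^t=\bar d^t)>0$, the two densities agree on a set of positive Lebesgue measure, and hence everywhere. ∎

**Proof of Corollary 1.** For (i), the outcome density under the regime is $q_t(\bar y^t\,\|\,\bar d^t,x)$, with $\bar d^t$ set to the actions prescribed along $(x,\bar y^t)$.

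For (ii), the all-control sequence identifies $b$. For each $j$ and $d$, choose a sequence of positive probability that starts with $j-1$ zeros followed by $d$. Its counterfactual mean identifies $\gamma_j(d)$ once $\gamma_{j+1},\dots,\gamma_t$ are known. Proceed backward from $j=t$, as in AHSSY. ∎

### B Proof of Theorem 2

**Lemma 4.** *Under Assumption 5, suppose $\psi$ is bounded and $\mathbb E[\psi(\bar S)+\delta^\top\varepsilon^{\rm pre}\mid X]=0$. Then $\sum_j\delta_j\ell_j=0$ and $\psi(\bar S)=0$ almost surely.*

*Proof.* The shocks are independent of $(X,\xi_0)$, so completeness gives
$$
\mathbb E[\psi(\bar S)\mid\xi_0]+\Big(\sum_j\delta_j\ell_j\Big)^\top\xi_0=0.
$$
The first term is bounded and $\xi_0$ has a positive density. Hence both terms vanish.

Let $\mathcal T_jF(z)=\mathbb EF(B_jz+\eta_j)$ for bounded $F$. Assumption 5(ii) makes $\mathcal T_jF$ real analytic. If it vanishes on a set of positive measure, it vanishes identically. Since $B_j$ is invertible, $F$ then integrates to zero against every translate of $f_j$. By Wiener's theorem, the translates of an integrable function with nowhere vanishing Fourier transform span a dense subspace of $L^1$. Therefore $F=0$ almost everywhere.

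For a sequence of reading values $(u_0,\dots,u_{T-1})$, define
$$
F_{T-1}(u_{<T-1};z)=\psi(u_{<T-1},r_{T-1}(z)),\qquad F_j(u_{<j};z)=\big[\mathcal T_{j+1}F_{j+1}(u_{<j},r_j(z);\cdot)\big](z).
$$
Then $F_0(\xi_0)=\mathbb E[\psi(\bar S)\mid\xi_0]$, so $F_0=0$ almost everywhere.

Suppose each cell $\{r_j=u_j\}$ has positive Lebesgue measure. If $F_j(u_{<j};\cdot)=0$ almost everywhere, then $\mathcal T_{j+1}F_{j+1}(u_{\le j};\cdot)$ vanishes almost everywhere on $\{r_j=u_j\}$. It follows that $F_{j+1}(u_{\le j};\cdot)=0$ almost everywhere. Induction gives $\psi(u_0,\dots,u_{T-1})=0$. Each $\xi_j$ has a density and there are countably many cells, so $\bar S$ is almost surely such a sequence. ∎

**Proof of Theorem 2.** Choose $\kappa$ with $\sum_j\kappa_j\ell_j=\ell_t$. Then $\mathbb E[\varepsilon_t-\kappa^\top\varepsilon^{\rm pre}\mid X,\xi_0]=0$, so $\mu_t$ is balanced.

Let $g$ be balanced with coefficient $\kappa'$, and put $\Delta=\mu_t(\bar D^t)-g(\bar D^t)$. Integrating out $U$ shows that the mean of $\Delta$ given $X$, $\xi_0$ and all shocks is a bounded function $\psi(\bar S)$. Subtracting the two instances of (3) gives
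$$
\mathbb E[\psi(\bar S)+(\kappa-\kappa')^\top\varepsilon^{\rm pre}\mid X]=0.
$$
By Lemma 4, $\psi(\bar S)=0$, so $\mathbb E[\Delta\varepsilon_t]=0$. Since $Y_t-g(\bar D^t)=\varepsilon_t+\Delta$, the identity follows. ∎

### C Proof of Proposition 1

**Parts (a)–(c).** Label three actions $-1,0,1$. Let $\omega$ be standard normal with density $\varphi$, and consider the Metropolis rule
$$
h(\pm1\mid\omega)=\tfrac12\min\{1,\varphi(\omega\pm1)/\varphi(\omega)\},
$$
with the remaining probability on $0$. It satisfies $\varphi(y-d)h(d\mid y-d)=\varphi(y)h(-d\mid y)$. So $(\omega+D,D)$ under $h$ has the same law as $(\omega,D)$ under $\tilde h(d\mid\omega)=h(-d\mid\omega)$. If $\omega$ enters the final outcome additively, a direct effect of one under $h$ is therefore indistinguishable from an effect of zero under $\tilde h$.

Take $m=1$, $B_j=1$, $c_j=0$ and unit variances.

- For (a), let $T=1$, $\theta_1=1$ and $z_0=\omega$, independent of $X$.
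- For (b), let $T=1$, $\theta_1=1$ and $z_0=X+\omega$. The policy computes $\omega=z_0-X$.
- For (c), let $T=2$, $\theta_1=0$, $\theta_2=1$ and $z_0\mid X\sim N(X,1)$. Fix the first action. The second decision uses $\omega=z_1-z_0$.

In each case all other assumptions hold.

**Part (d).** Take $T=1$, $m=2$, $B_1=\Sigma_1=I$ and zero intercepts. Let $z_0\mid X=x\sim N(x,V)$, where $V$ has unit diagonal and off-diagonal entry $\varrho\in(-1,1)$. Write $z_0=(\zeta_1,\zeta_2)$ and set $h(1\mid z_0)=e^{-\zeta_1^2/2}$. Under action 0, let $\theta_1=0$ and $\sigma_1=1$. Under action 1, let $\theta_1=(\varrho,1)$ and $\sigma_1^2=2-2\varrho^2$.

The law of $D_1$ given $X$ does not involve $\varrho$. Given $X=x$ and $D_1=1$, the variables
$$
\zeta_1\sim N(x_1/2,\,1/2),\qquad \zeta_2-\varrho\zeta_1\sim N(x_2-\varrho x_1,\,1-\varrho^2)
$$
are independent. Hence $Y_1\sim N(x_2,4)$ among the treated, for every $\varrho$. The observed law is thus free of $\varrho$, whereas $\mathbb E[Y_1^{(1)}\mid X=x]=x_2+\varrho x_1$. ∎

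### D Proof of Theorem 3

**1. Compactness.** Take any sequence $(\vartheta^n,h^n)$ in $\Theta\times\mathcal H_L$. By a diagonal argument there is a subsequence along which $\vartheta^n\to\vartheta$ and each function
$$
z\mapsto h_j^n(d\mid z,\bar d^{j-1},\bar y^{j-1})
$$
converges weak-$*$ in $L^\infty$ for all rational $\bar y^{j-1}$. The Lipschitz bound extends this convergence to all $\bar y^{j-1}$. After modification on a null set, the limits form a policy $h\in\mathcal H_L$.

The observed density at $(x,\bar d,\bar y)$ is
$$
\int f_{\vartheta^n}(x,z_0,\dots,z_{T-1},\bar y\mid\bar d)\prod_{j=1}^Th_j^n(d_j\mid z_{j-1},\bar d^{j-1},\bar y^{j-1})\,dz_0\cdots dz_{T-1},
$$
where $f_\vartheta$ is the Gaussian density under fixed actions. The first factor converges in $L^1(dz)$. The policy factors are bounded and involve distinct variables $z_{j-1}$. Their product therefore converges weak-$*$, because products of integrable functions of the separate variables span a dense subspace of $L^1$.

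So the observed densities converge pointwise. By Scheffé's lemma, the observed laws converge in total variation to that of $(\vartheta,h)$.

**2. Conclusion.** By Chebyshev's inequality, the truth lies in $\mathcal C_N$ with probability at least $1-\alpha_N$. On this event, every member's value of $\mathbb E\Phi(O)$ is within $2(N\alpha_N)^{-1/2}$ of the true value.

Let $\delta_N$ be the supremum of $|J(\tilde\vartheta)-J(\vartheta)|$ over all pairs of systems that are this close and whose first member has $\mathbb P(\bar D^t=\bar d^t)\ge\pi_0$. If $\delta_N\not\to0$, part 1 yields two limiting systems with the same observed law, with $\mathbb P(\bar D^t=\bar d^t)\ge\pi_0$, and with different values of $J$. This contradicts Theorem 1. ∎

### E Proof of Theorem 4

**1. The confounding bias is controlled by the first stage.** Among all $\kappa$ with $\sum_j\kappa_j\ell_j=\ell_t$, choose one that minimizes the variance of $u=\varepsilon_t-\kappa^\top\varepsilon^{\rm pre}$. Put $\beta=(\beta_1,\kappa)$. Then $Y_t=R^\top\beta+u$ and $\mathbb E[u\mid v,X]=0$. Minimality gives $\mathbb E[u\,\delta_2^\top\varepsilon^{\rm pre}]=0$ whenever $\sum_j\delta_{2j}\ell_j=0$.

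Write $\Phi=\Phi(v,X)$ and $M\delta=\mathbb E[\Phi R^\top\delta]$. Averaging $R^\top\delta$ over $U$ gives a variable
$$
f_\delta=\psi(v,\bar S)+\delta_2^\top\varepsilon^{\rm pre},
$$
with $\psi(v,\cdot)$ bounded. It satisfies $M\delta=\mathbb E[\Phi f_\delta]$ and $\mathbb E[uR^\top\delta]=\mathbb E[uf_\delta]$.

For part (i), let $\mathcal V$ be the span of the $f_\delta$. For part (ii), let it be the span of the coordinates of $\varepsilon^{\rm pre}$ and of $v\mathbf 1\{\bar S=\bar s\}$ over all $\bar s$. In both cases $\mathcal V$ is finite dimensional and contains every $f_\delta$. In the second case it does not depend on the policy.

If $f\in\mathcal V$ and $\mathbb E[\Phi f]=0$, then $\mathbb E[f\mid v,X]=0$. Lemma 4, applied given $v$, shows that $f=\delta_2^\top\varepsilon^{\rm pre}$ with $\sum_j\delta_{2j}\ell_j=0$. Hence $\mathbb E[uf]=0$. By linear algebra there is a Hilbert space element $\zeta$ with $\mathbb E[uf]=\langle\mathbb E[\Phi f],\zeta\rangle$ on $\mathcal V$. Thus
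$$
\mathbb E[Ru]=M^*\zeta, \tag{6}
$$
and in part (ii) the same $\zeta$ serves for all policies. Equation (6) is a source condition in the sense of Tikhonov regularization, and we exploit it in the standard way.

**2. Sample moments.** The covariate noise matrix has operator norm $O_p(\sqrt N+\sqrt p)$ (Vershynin, 2018, Theorem 4.4.5). The signal matrix has rank $k$, and its $k$th singular value is at least $c\sqrt{Np}/2$ with probability tending to one. Wedin's (1972) theorem bounds the distance between the leading singular subspaces by a constant times the ratio of these two quantities. Since also $N^{-1}\sum_nv_nv_n^\top=I+O_p(N^{-1/2})$, there is an orthogonal matrix $H$ with
$$
N^{-1}\sum_n|\hat v_n-Hv_n|^2=O_p(\nu^2).
$$
The estimates $\hat\mu_n$ are invariant to orthogonal transformations of the $\hat v_n$, so we take $H=I$. The regression coefficients in Step 2 then have error $O_p(\nu)$. It follows that the sample means of $|\hat R_n-R_n|^2$ and $\|\hat\Phi_n-\Phi_n\|^2$ are $O_p(\nu^2)$.

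Put $\hat u_n=Y_{n,t}-\hat R_n^\top\beta$. Let $\hat M,\hat Q,\hat e,\hat b$ be the sample means of $\hat\Phi_n\hat R_n^\top$, $\hat R_n\hat R_n^\top$, $\hat\Phi_n\hat u_n$ and $\hat R_n\hat u_n$. By the Cauchy–Schwarz and Chebyshev inequalities and (6), each of
$$
\hat M-M,\qquad\hat Q-Q,\qquad\hat e,\qquad \hat r:=\hat b-\hat M^*\zeta
$$
is $O_p(\nu)$. In part (ii) these bounds are uniform over policies, because $\phi$ is bounded and $\zeta$ is fixed.

**3. Rates.** Let $\delta=(\hat\beta_1,\hat\kappa)-\beta$. The normal equations in Step 3 read
$$
\hat M^*(\hat M\delta-\hat e-\nu\zeta)+\nu(\hat Q\delta-\hat r)=0. \tag{7}
$$
Taking the inner product with $\delta$ gives
$$
\|\hat M\delta\|^2+\nu\,\delta^\top\hat Q\delta\le O_p(\nu)\|\hat M\delta\|+O_p(\nu^2)|\delta|.
$$
Hence $\|\hat M\delta\|=O_p(\nu)$ and $|\delta|=O_p(\nu^{1/2})$. This is the uniform rate.

Now fix the policy, and let $\Pi$ be the orthogonal projection onto $\ker M$. We have $\|M\delta\|=O_p(\nu)$, so $(I-\Pi)\delta=O_p(\nu)$. Also $\hat M\Pi=(\hat M-M)\Pi=O_p(\nu)$. Applying $\Pi$ to (7) therefore gives $\Pi\hat Q\delta=O_p(\nu)$. Since $Q\succ0$, it follows that $\Pi\delta=O_p(\nu)$. Thus $|\delta|=O_p(\nu)$.

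Finally, $\mathcal E_n\le C(|\delta||\hat v_n|+|\hat v_n-v_n|)$, so the root mean square of the $\mathcal E_n$ has the stated rates. The $\mathcal E_n$ are exchangeable, so by Markov's inequality each one has the same rates. ∎

## References

Ackerberg, D., G. Frazer, K. Kim, Y. Luo and Y. Su (2023). Under-identification of structural models based on timing and information set assumptions. arXiv:2303.15170.

Agarwal, A., S. Han, D. Saha, V. Syrgkanis and H. Yoon (2026). Synthetic blips: Generalizing synthetic controls for dynamic treatment effects. arXiv:2210.11003, first version 2022.

Bennett, A. and N. Kallus (2024). Proximal reinforcement learning: Efficient off-policy evaluation in partially observed Markov decision processes. *Operations Research* 72.

D'Haultfœuille, X. (2010). A new instrumental method for dealing with endogenous selection. *Journal of Econometrics* 154.

Gao, W. Y. and R. Wang (2023). IV regressions without exclusion restrictions. arXiv:2304.00626.

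Han, S. (2021). Identification in nonparametric models for dynamic treatment effects. *Journal of Econometrics* 225.

Heckman, J. (1979). Sample selection bias as a specification error. *Econometrica* 47.

Heckman, J. and S. Navarro (2007). Dynamic discrete choice and dynamic treatment effects. *Journal of Econometrics* 136.

Hochsprung, T., J. Runge and A. Gerhardus (2025). Using time structure to estimate causal effects. arXiv:2504.11076.

Holtz-Eakin, D., W. Newey and H. Rosen (1988). Estimating vector autoregressions with panel data. *Econometrica* 56.

Hu, Y. and M. Shum (2012). Nonparametric identification of dynamic models with unobserved state variables. *Journal of Econometrics* 171.

Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

Jakobsen, M. and J. Peters (2022). Distributional robustness of K-class estimators and the PULSE. *Econometrics Journal* 25.

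Kontonis, V., C. Tzamos and M. Zampetakis (2019). Efficient truncated statistics with unknown truncation. *FOCS*.

Miao, W., P. Ding and Z. Geng (2016). Identifiability of normal and normal mixture models with nonignorable missing data. *Journal of the American Statistical Association* 111.

Rothenhäusler, D., N. Meinshausen, P. Bühlmann and J. Peters (2021). Anchor regression: Heterogeneous data meet causality. *Journal of the Royal Statistical Society B* 83.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wedin, P.-Å. (1972). Perturbation bounds in connection with singular value decomposition. *BIT* 12.

Ying, A., W. Miao, X. Shi and E. Tchetgen Tchetgen (2023). Proximal causal inference for complex longitudinal studies. *Journal of the Royal Statistical Society B* 85.

Zhang, W. (2026). Causal inference under dynamic selection and latent heterogeneity. arXiv:2609.17170.
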